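\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\code}[1]{\texttt{#1}}
\newcommand{\D}{\mathcal{D}}

\title{Wait-Free Concurrent Dictionaries\\ with Constant Expected Step Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a linearizable, wait-free dictionary for $p$ threads, built from single-word compare-and-swap instructions, in which each insert, lookup and remove takes $O(1)$ expected steps. The bound holds for every individual operation, however many operations run concurrently on the same key or on other keys. The dictionary grows and shrinks, and when it holds $n$ keys it occupies $O(n+p)$ words in expectation. The expected bounds assume that the sequence of invocations and the schedule are fixed in advance. With $O(p\log^7 p)$ additional words, the schedule may be chosen adaptively. The construction is a general reduction, which makes any sequential dictionary with a worst-case time bound wait-free at a constant expected overhead.
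\end{abstract}

\section{Introduction}

Ideally, a dictionary shared by many threads would cost each of them no more than a sequential hash table does: a constant expected number of steps per operation, and space proportional to the number of keys. Locks cannot provide this, because a delayed lock holder delays everyone. A lock-free data structure guarantees that some operation completes. However, one successful compare-and-swap (CAS) may force all other threads to start again, and a particular operation may be overtaken forever. A \emph{wait-free} data structure guarantees that every operation completes \cite{herlihy}. It usually does so by making threads help one another, at a cost that grows with the number of threads $p$.

Prokopec, Bagwell and Odersky \cite{ctrie} introduced the Ctrie, a concurrent hash trie based on single-word CAS, and proved it linearizable, lock-free and compact. Its expected depth is logarithmic in the number of keys $n$. The later cache-trie \cite{cachetrie,cacheanalysis} reduces the expected length of a search to $O(1)$. Neither bound accounts for retries. The most recent analysis of a lock-free hash table that we know of \cite{aos} does account for them. Its bound is amortized, contains an additive contention term, and excludes concurrent insertions of the same key. To our knowledge, no wait-free dictionary with linear space was known to have a step bound independent of both $n$ and $p$.

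This paper makes the following contributions.
\begin{enumerate}
\item We turn any sequential linear-space dictionary with worst-case time $T$ into a concurrent dictionary that uses only reads, writes and single-word CAS. In every execution it is linearizable, and each operation takes $O(pT)$ steps (Theorems~\ref{t-lin} and~\ref{t-wf}).
\item We prove that each operation takes $O(T)$ expected steps, with no contention term, and that the expected space is $O(n+pT)$. Here the sequence of invocations and the schedule are arbitrary, but fixed in advance (Theorems~\ref{t-steps} and~\ref{t-space}).
\item We obtain a wait-free dictionary with $O(1)$ expected steps per operation and $O(n+p)$ expected space (Theorem~\ref{t-const}). This is our main result.
\item We show that the step bounds also hold against an adaptive scheduler if $p$ is replaced by $p\log^7p$ in the space bounds (Theorem~\ref{t-adaptive}).
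\end{enumerate}

Section 2 explains the design through simpler attempts that fail. Section 3 gives the algorithm. Sections 4 and 5 state the results on correctness and complexity, whose complete proofs are in the appendix. Section 6 discusses related work, and Section 7 lists what remains open.

\section{Discussion}

Suppose that $p$ threads keep inserting the same key into a Ctrie and take their steps in turn. They all prepare a copy of the same node, one CAS succeeds, and the others retry. An insert then costs $\Theta(p)$ steps on average, even though the trie holds a single key.

Conflicts on one key can be removed. We give each key its own indirection node (\emph{inode}), which points to a node holding the value (\emph{snode}). An insert tries once to swing this pointer. If it loses to another insert, we regard it as having taken effect just before the winner and having been overwritten at once. A remove leaves the pointer alone, and tries once to claim the snode by writing its own name into it. Neither operation retries.

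Operations on different keys now conflict only when inodes are added or discarded. We make such conflicts rare by giving the root $m=\Theta(p)$ branches. Each branch is a sequential dictionary whose changes are committed by one CAS. Only about one in $m$ operations on other keys touches a given branch. This does not suffice, since a slow thread may let $m$ operations pass between any two of its steps. Therefore each operation also helps one random thread. A pending operation then receives a helper about once in $p$ operations, which is much more often than it meets a conflict.

This argument fails if the inode of a removed key is discarded immediately, as a compact trie would require. Suppose that $\Theta(p)$ keys are inserted and removed over and over. A constant fraction of the branches then change as often as helpers arrive, and all helpers in those branches may fail. On the other hand, never discarding an inode wastes unbounded space.

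We resolve this by separating removal from contraction. The inode of a removed key stays in place, so inserting the key again does not change the branch. In addition, every operation \emph{sweeps} a random branch: it examines a constant number $\gamma$ of its keys and discards the unused ones. The number of changes to a branch during a period is then governed by the number of \emph{distinct} keys used in it and by the number of sweeps. Per operation, a branch acquires garbage at rate at most $1/m$, is cleaned at rate $\gamma/m$, and gets a helper for each pending operation at rate $1/p$. We choose the constants so that each rate is well below the next.

One danger remains. A scheduler could hold back many operations on one branch and release them together. It fails to do so because helpers finish the operations that are held back, including their sweeps. But helpers succeed only if the branch was not flooded at an earlier time. We untangle this dependence by an induction over time scales.

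\section{Algorithm}

There are $p$ asynchronous threads, any of which may stop. A \emph{step} is a read, write or CAS of one shared word of $w\ge\log_2p$ bits. A word holds a key, a value or a reference. Local computation is not counted, and hash functions are part of the program. As in \cite{ctrie}, we assume a garbage collector. A newly allocated block may have any length, and initially contains arbitrary values other than references. The \emph{space} is the number of words reachable from the shared roots of the structure, so nodes known only to a stalled operation are not counted.

The interface is that of the Ctrie. An \code{insert(k, v)} binds \code{k} to \code{v} and returns nothing. A \code{lookup(k)} returns the bound value or \code{NOTFOUND}. A \code{remove(k)} does the same and also deletes the binding. The end of Appendix A treats sets whose insert returns a Boolean.

Let $\D$ be a deterministic sequential dictionary whose \code{find}, \code{put} and \code{delete} make at most $T$ memory accesses, and which stores $d$ keys in $O(1+d)$ words. Let $\beta$ be the least power of two with $\beta\ge5p$, and set
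\[
\gamma=2^9,\qquad C=2^{15},\qquad m=C\beta .
\]
Key $k$ belongs to branch $h(k)$, where $h$ is a 5-wise independent hash function with uniform values in $\{0,\dots,m-1\}$.

\begin{figure}[t]
\small
\begin{verbatim}
root: Array[m] of Version          ann: Array[p] of (Request, Request)

structure Version { num: integer;  writes: list of (location, old, new) }
structure INode   { main: SNode | Tomb }
structure SNode   { v: ValueType;  taker: null | NOBODY | Request }
structure Tomb    { last: SNode }
structure Request { type: INSERT | LOOKUP | REMOVE | SWEEP;  k: KeyType;
                    node: SNode;  b: integer;  pos: null | DONE | (INode, SNode) }
\end{verbatim}
\caption{Types. The only mutable fields are \code{main}, \code{taker} and \code{pos}.}
\label{f-types}
\end{figure}

\begin{figure}[t]
\small
\begin{verbatim}
 1  def operation(type, k, v)                        // run by thread q
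 2    r = Request(type, k, SNode(v, null), h(k), null)
 3    s = Request(SWEEP, -, -, random branch, null)
 4    loop                                           // one round
 5      WRITE(ann[q], (r, s))
 6      help(random thread)
 7      attempt(r); attempt(s)
 8      if settle(r, READ(r.pos)) and settle(s, READ(s.pos))
 9        return answer(r)

10  def help(q)
11    (r, s) = READ(ann[q])
12    attempt(r); attempt(s)

13  def settle(r, a)
14    if a = null return false
15    if a = DONE return true
16    (c, x) = a
17    if r.type = REMOVE  CAS(x.taker, null, r)
18    if r.type != INSERT return true
19    CAS(c.main, x, r.node)
20    y = READ(c.main)
21    return not (y is a Tomb and y.last = x)

22  def answer(r)
23    if r.type = INSERT return
24    if READ(r.pos) = DONE return NOTFOUND
25    (c, x) = READ(r.pos); z = READ(x.taker)
26    if z = r or (z = null and r.type = LOOKUP) return x.v
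27    return NOTFOUND
\end{verbatim}
\caption{Basic operations}
\label{f-basic}
\end{figure}

\begin{figure}[t]
\small
\begin{verbatim}
28  def attempt(r)
29    V = READ(root[r.b])
30    for (loc, old, new) in V.writes  CAS(loc, old, new)
31    if not advance(r, V) return
32    f = READ request number floor(V.num / 2) of the 2p requests in ann
33    if f.b = r.b and advance(f, V)  r = f
34    U = Version((V.num + 1) mod 4p, change(r, V))
35    CAS(root[r.b], V, U)

36  def advance(r, V)                  // true if r needs a new version
37    repeat twice
38      a = READ(r.pos)
39      if settle(r, a) return false
40      if r.type = SWEEP return true
41      c = dir.find(r.k)
42      x = if c = null then null else READ(c.main)
43      if x is an SNode  CAS(r.pos, a, (c, x))
44      else if r.type = INSERT return true
45      else CAS(r.pos, a, DONE)
46    settle(r, READ(r.pos))
47    return false

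48  def change(r, V)
49    if r.type = INSERT
50      if dir.find(r.k) = null  queue.append(r.k)
51      dir.put(r.k, INode(SNode(-, NOBODY)))
52    else
53      repeat min(gamma, initial queue length) times
54        k = queue.pop(); c = dir.find(k); x = READ(c.main)
55        if x is a Tomb  dir.delete(k)
56        else
57          queue.append(k)
58          if READ(x.taker) != null  record (c.main, x, Tomb(x))
59      record (r.pos, null, DONE)
60    return all recorded triples
\end{verbatim}
\caption{Operations on a branch. Calls on \code{dir} and \code{queue} are simulated on version \code{V}.}
\label{f-branch}
\end{figure}

Figures~\ref{f-types}--\ref{f-branch} give the pseudocode. Each branch has a \emph{directory}, which consists of an instance \code{dir} of $\D$ that maps keys to inodes, and a linked FIFO \code{queue} of the same keys. The directory is kept in \emph{simulated memory}. A word of this memory refers to an immutable box with the actual content, and every write uses a new box.

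The entry \code{root[b]} refers to the \emph{current version} of branch $b$. A version lists the writes that turn the preceding directory into its own. It is \emph{complete} once some thread has executed the whole list (line 30). A thread that has completed version $V$ runs sequential code on the directory as follows. After each read of simulated memory it checks that $V$ is still current, and abandons the whole \code{attempt} if it is not. It buffers its writes, and records one triple (location, old, new) for each word written. These take effect only if line 35 \emph{installs} them as the next version. The request passed to \code{change} is the \emph{cause} of that version. Initially all directories and write lists are empty, and \code{ann} holds dummy sweeps marked \code{DONE}.

An inode is \emph{live} from the installation of the version that creates it until it receives a tomb, at which point it \emph{dies}. An snode is \emph{taken} if its \code{taker} is not null. A new inode holds a placeholder snode that is already taken. A key is \emph{present} if it has a live inode whose snode is not taken.

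An operation consists of two requests, one for its key and one for a sweep. Its first step announces both (line 5), and from then on any thread can carry them out. A \emph{position} $(c,x)$ in \code{r.pos} says that inode $c$ held snode $x$ at some moment after $r$ was announced. The procedure \code{settle} performs the request at that position. This fails only if $r$ is an insert and $x$ was replaced by a tomb, and then $r$ needs a new position. The value \code{DONE} says that a lookup or remove found no live inode, or that a sweep has been performed.

Only two kinds of request change a directory: a sweep, and an insert whose key has no live inode. A sweep that visits an absent key proposes a tomb for its inode (line 58), and a later visit deletes the key (line 55). Lines 32--33 give priority to each announcement in turn. They are needed only for the worst-case bound.

One iteration of lines 5--9 is a \emph{round}, and takes $O(T)$ steps. We pad each round with dummy reads to a fixed length $L=O(T)$, and an operation returns at the end of its last round. We also pad each call of $\D$ to exactly $T$ checked reads, and pad its triples to a fixed number. The timing of all other steps is then independent of the internals of $\D$.

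\section{Correctness}

The statements in this section hold for every schedule and all random choices. They rest on three invariants.

\begin{description}
\item[INV1] No snode is stored in an inode more than once. A tomb replaces only a taken snode, and is never replaced itself.
\item[INV2] A triple has no effect after it has been executed once, and all earlier versions of a branch are complete before the next is installed. While the current version is complete, the simulated memory holds its directory.
\item[INV3] A live inode is the one assigned to its key by the directory of the current version. In particular, a key has at most one live inode.
\end{description}

\begin{lemma}\label{l-inv}
INV1--3 always hold.
\end{lemma}

A request is \emph{resolved} once a call of \code{settle} on it has returned true.

\begin{lemma}[Resolution]\label{l-res}
After $r$ is resolved, \code{r.pos} does not change, \code{settle} returns true on its value, and no CAS for $r$ in line 17 or 19 succeeds. The cause of a version was unresolved at some time when the preceding version was current. A sweep is the cause of at most one version.
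\end{lemma}

\begin{theorem}[Linearizability]\label{t-lin}
The operations are linearizable. At all times, the keys of the abstract dictionary are the present keys.
\end{theorem}

\begin{lemma}[Progress]\label{l-prog}
(a) If $V$ is complete and current throughout a call \code{advance(r, V)} that returns false, then $r$ is resolved when the call ends.
(b) If no version is installed in the branch of $r$ during a call \code{attempt(r)}, then $r$ is resolved when the call ends.
\end{lemma}

\begin{theorem}[Wait-freedom]\label{t-wf}
Every operation ends within $8p+3$ rounds, and hence within $O(pT)$ of its own steps.
\end{theorem}

\section{Complexity}

An adversary fixes a finite or infinite list of operations $o_1,o_2,\dots$ before any random choice is made. A \emph{schedule} is a sequence of thread names. The named thread takes its next step. If it is idle, it invokes the first operation on the list that has not yet been invoked. Fixing the list is the concurrent form of the usual assumption that the operations on a hash table do not depend on its hash function. The list may repeat keys in any pattern, and the schedule decides which operations overlap.

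Let $k_j$ be the key of $o_j$ and $s_j$ the branch that it sweeps. We regard all $s_j$ as drawn in advance. A schedule is \emph{oblivious} if it is independent of the choices in line 6. It may depend on $h$ and on the $s_j$. A schedule is \emph{adaptive} if it may depend on all random choices and on the execution so far.

Let $t_j$ be the time of the first step of $o_j$. We put $t_j=0$ for $j<1$, and $t_j=\infty$ if $o_j$ is never invoked. A request is \emph{active} in a time interval if it is announced by the end of the interval and is not resolved before its start. The first lemma is the reason for contracting lazily.

\begin{lemma}[Versions]\label{l-ver}
Suppose that the requests of a branch that are active in an interval involve at most $A$ distinct keys and at most $B$ sweeps. Then at most $A+(\gamma+1)(B+1)$ versions are installed in that branch during the interval.
\end{lemma}

A \emph{block} is an interval $[t_a,t_{a+\beta})$ with $a\ge1$. For $j\le a$, the block is \emph{good for} $o_j$ if it contains an entire call of \code{help} for the thread of $o_j$, or if it never ends.

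\begin{lemma}[Helpers]\label{l-help}
Fix $h$, the $s_j$ and an oblivious schedule. Consider $y$ consecutive blocks, the first of which starts at $t_a$, and let $j\le a$. With probability at least $1-2^{-y}$, at least half of them are good for $o_j$.
\end{lemma}

Now fix an index $i$ and a branch $b$. For a power of two $u$, let $\tau(u)=t_{i-um}$. A stretch of $um$ consecutive invocations consists of $Cu$ blocks.

\begin{definition}
A power of two $u$ is \emph{regular} if the following hold.
\begin{description}
\item[R1] Among the operations $o_j$ with $|j-i|\le um$, at most $4u$ distinct keys hash to $b$, and at most $4u$ operations sweep $b$.
\item[R2] If $i-2um\ge1$, then at least $u/2$ operations $o_j$ with $i-2um\le j<i-um$ sweep $b$.
\item[R3] Let $i-4um\le j<i-2um$, and suppose that $o_j$ sweeps $b$ or has a key $k_j\ne k_i$ with $h(k_j)=b$. Then at least half of the $Cu$ blocks between $\tau(2u)$ and $\tau(u)$ are good for $o_j$.
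\item[R4] At least half of the $Cu$ blocks between $t_i$ and $t_{i+um}$ are good for $o_i$.
\end{description}
Let $Y(i,b)$ be the least power of two $Y\ge16$ such that every power of two $u\ge Y$ is regular.
\end{definition}

\begin{lemma}[Regularity]\label{l-reg}
Under an oblivious schedule, conditioned on any values of $h(k_i)$ and $s_i$, we have $\Pr[Y(i,b)>u]=O(u^{-2})$. In particular, $\mathbb{E}\,Y(i,b)=O(1)$.
\end{lemma}

\begin{lemma}[Draining]\label{l-drain}
Suppose that $o_i$ is invoked, and let $u\ge Y(i,b)$ be a power of two. Every request in branch $b$ of an operation $o_j$ with $j<i-2um$ is resolved by time $\tau(u)$, except possibly for requests on the key $k_i$.
\end{lemma}

\begin{theorem}[Steps]\label{t-steps}
Under an oblivious schedule, each operation $o_i$ takes $O(T)$ expected steps. It takes more than $\lambda T$ steps with probability $O(\lambda^{-2})$.
\end{theorem}

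\begin{theorem}[Compactness]\label{t-space}
Under an oblivious schedule, for each $i$ there is a random variable $Z_i$ with $\mathbb{E}\,Z_i=O(pT)$ such that the space at every time in $[t_i,t_{i+1})$ is at most $O(n)+Z_i$. Here $n$ is the number of keys present at that time.
\end{theorem}

For example, a path-compressed trie has $T=O(w)$. It gives a wait-free trie in which contention costs only a constant factor in expectation. To reach constant time, we let $\D$ use a second hash function $g$ that is independent of $h$ and is $16w$-wise independent. The schedule must not depend on $g$.

\begin{theorem}[Constant time]\label{t-const}
There is a linearizable dictionary, built from reads, writes and single-word CAS, in which every operation takes $O(pw)$ steps in the worst case. For every list of at most $2^w$ operations and every oblivious schedule independent of $g$, each operation takes $O(1)$ expected steps. Moreover, the space bound of Theorem~\ref{t-space} holds with $\mathbb{E}\,Z_i=O(p)$.
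\end{theorem}

A polynomial with $16w$ coefficients can serve as $g$, and evaluating it takes no shared-memory steps. If $g$ is instead a uniform hashcode available at unit cost, as in the analysis of cache-tries, then the expected local computation is constant too.

An adaptive scheduler can stop exactly those helpers that have chosen a particular thread. We answer this by coordinating the helpers. A \emph{task allocation algorithm of cost $W$} is a deterministic read/write algorithm for $p$ asynchronous threads and $p$ idempotent tasks, with two properties. A thread terminates only after all tasks have been performed. The number of registers, and the total number of steps and task executions under any schedule, are at most $W$. Letting each thread perform every task gives $W=p^2$. Alistarh, Bender, Gilbert and Guerraoui \cite{abgg} prove that an algorithm with $W=O(p\log^7p)$ exists. This is their deterministic bound for the case of $p$ tasks.

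\begin{theorem}[Adaptive schedules]\label{t-adaptive}
Given a task allocation algorithm of cost $W$, one can modify line 6 and take $\beta=\Theta(W)$ so that Theorems~\ref{t-steps}--\ref{t-const} hold for adaptive schedules, with $W$ in place of $p$ in the space bounds. Theorems~\ref{t-lin} and~\ref{t-wf} are unaffected. In Theorem~\ref{t-const}, the scheduler may observe everything except $g$ and the internals of $\D$.
\end{theorem}

\section{Related work}

The Ctrie \cite{ctrie} was later extended with snapshots \cite{snapshots}. The cache-trie \cite{cachetrie,cacheanalysis} added constant expected search length, and subsequently compaction \cite{compaction}. These structures are lock-free. We take from the Ctrie its interface, its inodes, and the use of a tomb to freeze an inode before discarding it. We do not provide snapshots.

Lock-free hash tables include those of Michael \cite{michael} and of Shalev and Shavit \cite{splitorder}, which have constant expected cost when interference between threads is limited. Attiya, Oshman and Schiller \cite{aos} prove an amortized bound of $O(x^2+c)$ for linear probing with at most a $1-1/x$ fraction of the table used, where $c$ is the point contention per key. Their table is far more compact than ours. Wait-free resizable hash tables were given by Feldman, LaBorde and Dechev \cite{feldman}, by Liu, Zhang and Spear \cite{liu}, and by Fatourou, Kallimanis and Ropars \cite{fkr}. We know of no step bound for them that is independent of $p$.

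For search trees, Ellen et al.\ \cite{efhr} prove an amortized bound equal to the height plus the contention. The wait-free trie of Fatourou and Ruppert \cite{fr} takes $O(\log N)$ steps regardless of contention and supports richer queries, but it allocates a leaf for each of the $N$ possible keys. Naderibeni and Ruppert \cite{nr} obtain polylogarithmic step complexity for queues. Like these works, we count steps. Stalls caused by simultaneous accesses to one word are a separate cost, studied for instance in \cite{stalls}.

Jayanti's $\Omega(\log p)$ lower bound \cite{jayanti} rules out constant step complexity for universal constructions that ignore the semantics of the object. Our reduction relies on the semantics of dictionaries. Fich, Hendler and Shavit \cite{fhs} show that wait-free implementations of a large class of objects from reads, writes and CAS need $\Omega(p)$ base objects. This suggests that an additive term in $p$ is the price of wait-freedom. Their bound concerns the worst case, however, and we claim no matching lower bound on expected space.

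Several of our tools are standard. Announcements with a rotating priority are due to Herlihy \cite{herlihy}. Letting other threads finish a published update goes back to Turek, Shasha and Prakash \cite{tsp} and Barnes \cite{barnes}. Linearizing a failed write just before a successful one is a common device; see \cite{agw}. Hendler and Woelfel \cite{hw} combine random and round-robin promotion in mutual exclusion. Ben-David and Blelloch \cite{bb} use fixed delays to keep random choices from affecting an oblivious schedule. Our queue is a form of the clock algorithm for paging \cite{corbato}, and fourth moments over doubling scales appear in the analysis of linear probing by Pagh, Pagh and Ru\v{z}i\'c \cite{ppr}. What we believe to be new is the combination of randomly paced contraction with random helping, and its analysis in Lemmas~\ref{l-ver}--\ref{l-drain}.

\section{Conclusion}

A dictionary can be wait-free, take a constant expected number of steps per operation under any amount of contention, and use $O(n+p)$ expected space. The result is theoretical. We have not optimized the constants, which are large, and we report no experiments.

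Three strengthenings remain open. First, we do not know whether $O(n+p)$ space suffices against adaptive schedules. Task allocation needs $\Omega(p\log p)$ work in that setting (see \cite{abgg}), so a different method seems necessary. Second, our space bound holds in expectation, and we have no worst-case bound of this form. Third, the expected bounds need the order of invocations to be fixed. They do not cover a separate list for each thread when the relative order depends on running times, since running times can reveal collisions of $h$. Changing $h$ periodically may remove this restriction.

\appendix

\section{Proof of correctness}

Because of garbage collection, a new object is distinct from every object that some thread can still name. In particular, a version that has been replaced never becomes current again, and the values of a \code{pos} field never repeat.

\begin{proof}[Proof of Lemma~\ref{l-inv}]
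We use induction on the steps of the execution.

\emph{INV1.} Every CAS on a \code{main} field expects an snode, so a tomb is permanent. Line 58 proposes a tomb only for a taken snode, and a taken snode stays taken. Let $(c,x)$ be a position of an insert $r$. Since $x$ does not return to $c$, a call of \code{settle} on this position finds in line 20 that $x$ has been replaced. It returns false exactly if the replacement was a tomb, and in that case line 19 never succeeds for this position. A position is overwritten only after such a call (lines 39 and 43). So \code{r.node} can be stored only through the last position of $r$, by the one step that replaces its snode. A placeholder is stored only when its inode is created.

\emph{INV2.} The thread that installs the successor of $V$ has completed $V$ in line 30. In each triple, the value \code{old} was in the location before the version was installed, and it never returns once overwritten. For simulated words this holds because boxes are new, for \code{main} by INV1, and for \code{pos} because null is never stored. Hence a triple has no effect after its first execution, and only the triples of the current version can have an effect.

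Consequently the simulated memory is constant from the completion of $V$ until its replacement. Every checked read on $V$ falls in this period. The thread that installs the successor $U$ has therefore run \code{change} on the directory of $V$. Each simulated word in the list of $U$ holds its value \code{old} when $U$ is installed, so completing $U$ produces the directory of $U$.

\emph{INV3.} Inodes are created only in line 51, which assigns them to their key. An assignment is overwritten only if \code{advance} found its inode dead (line 44), and deleted only if \code{change} found it dead (line 55).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-res}]
The result of \code{settle(r, a)} depends only on $r$ and $a$. For an insert with a position we showed this above. In all other cases the result is true unless $a$ is null. A value of \code{r.pos} is overwritten only if this result is false, so a value that gives true is final. The resolving call has already executed line 17 or 19 for the final position, if there is one, and repeating that CAS has no effect. The inodes of all earlier positions are dead. This proves the first statement.

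If $r$ causes the successor of $V$, then \code{advance(r, V)} returned true. So \code{settle} returned false on a value of \code{r.pos} read while $V$ was current, and $r$ was unresolved at that read. Finally, completing a version caused by a sweep marks the sweep \code{DONE}. After that, \code{advance} returns false for it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-lin}]
Fix a finite execution and a key $k$. By INV1 and INV3, the snodes held by the live inodes of $k$ are held during disjoint intervals. For such an snode $x$, let $\mathit{out}(x)$ be the step that replaces it, and $\mathit{take}(x)$ the step at which it is taken. Either may be $\infty$. If a request has position $(c,x)$, then $x$ was read from $c$ in line 42 during the operation. We call the time of this read $\theta$, so $\theta<\mathit{out}(x)$.

\emph{Inserts.} An insert whose node is stored is linearized at that CAS. Any other completed insert has a last position $(c,x)$ such that $x$ was replaced by the node of another insert. We linearize it immediately before that insert. In both cases the point lies after $\theta$, and before the operation's last execution of line 20.

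\emph{Successful removes.} Suppose that a remove takes $x$. If $\mathit{take}(x)<\mathit{out}(x)$, we linearize it at $\mathit{take}(x)$. Otherwise $x$ was replaced by an insert, by INV1, and we linearize the remove immediately before all inserts placed at $\mathit{out}(x)$. We call the chosen point the \emph{removal point} of $x$. It lies after $\theta$ and no later than $\mathit{take}(x)$, so it lies within the operation.

Apply these updates to an abstract dictionary in the chosen order. By induction, between any two steps $k$ is bound to $x.v$ if its live inode holds an untaken snode $x$, and is unbound otherwise. The creation or death of an inode changes neither side, since both involve only taken snodes. At the removal point of $x$ the key is bound to $x.v$, which is what the remove returns.

\emph{Other completed operations.} These do not change the abstract dictionary. A lookup that reads null in line 25 is linearized at $\theta$, when $x$ was held and untaken. An operation that finds $x$ taken by someone else returns \code{NOTFOUND}. We linearize it at $\theta$ if $x$ was already taken then. Otherwise we linearize it immediately after the removal point of $x$, which lies between $\theta$ and the read in line 25. The key is unbound at either point.

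Finally, suppose that \code{pos} was set to \code{DONE} in line 45. Consider the last check made by the preceding \code{find}, at which $V$ was current. If \code{find} returned null or an inode that was already dead, then $k$ had no live inode at that check, by INV3. Otherwise the inode died between the check and line 42, and $k$ had no live inode immediately afterwards. We linearize the operation at that moment. All pending operations not placed above are omitted.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-prog}]
(a) If the call returns in line 39, then $r$ is resolved. Otherwise both iterations reach a CAS on \code{r.pos}. Then $r$ is an insert, since a lookup or remove would be settled in the second iteration.

After each of the two CAS instructions, successful or not, \code{r.pos} differs from the value read in that iteration. So the value $a$ read in the second iteration was stored during the call. The position read in line 46 was stored by a thread that had read $a$ or a later value in line 38. That thread executed line 42 during our call and found an snode there. By INV2, no inode of the branch dies during the call. So this snode is not replaced by a tomb during the call, and line 46 resolves $r$.

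(b) The attempt is not abandoned. If line 31 found that $r$ needs a new version, then line 35 would install one. So \code{advance} returns false, and (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-wf}]
Let $r$ be request number $e$ in \code{ann}. Among the first $4p+1$ versions installed in its branch after it is announced, there are consecutive versions $V,V'$ numbered $2e$ and $2e+1$. We claim that $r$ is resolved before the successor $V''$ of $V'$ is installed.

If $r$ has been overwritten in \code{ann}, it is resolved. Otherwise the thread that installs $V'$ has called \code{advance(r, V)} in line 33. If this returned false, then $r$ is resolved by Lemma~\ref{l-prog}(a). If it returned true, then $r$ is the cause of $V'$. The thread that installs $V''$ completes $V'$ and calls \code{advance(r, V')}, unless $r$ has been overwritten by then. If $r$ is a sweep, it is now marked \code{DONE}. If $r$ is an insert, then $V'$ gives its key a new inode and lists no tomb, so the inode is live while $V'$ is current. In both cases the call returns false, and the claim follows from Lemma~\ref{l-prog}(a).

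Call an attempt in line 7 \emph{failed} if its request is unresolved when it ends. By Lemma~\ref{l-prog}(b), a version is installed during each failed attempt. So each of the two requests has at most $4p+1$ failed attempts. By Lemma~\ref{l-res}, a round without a failed attempt ends the operation.
\end{proof}

\paragraph{Sets.} Suppose instead that an insert should leave a present key alone and report whether the key was absent. We make three changes. A thread that reads an snode from an inode sets a flag in that snode before going on. In line 43, an insert that finds $x$ untaken stores \code{DONE} and will report false. An insert with a position reports whether its own node is flagged.

After the operation's last \code{settle}, its node is flagged exactly if it was stored: either line 20 saw the node, or it was replaced on the basis of an earlier read. A stored node now always replaces a taken snode, so reporting true is correct. An insert that loses is linearized immediately after the winner, and one marked \code{DONE} is linearized at line 42. The other arguments in both appendices apply unchanged.

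\section{Proof of the complexity bounds}

\begin{proof}[Proof of Lemma~\ref{l-ver}]
Let $V_1$ be the first version installed in the interval. By Lemma~\ref{l-res}, the cause of each later version in the interval is active in it. So at most $B$ of these later versions are caused by sweeps. Each of the others creates an inode for one of the $A$ keys.

Between two creations for the same key, the inode of the first has died. By INV2, this happened through a triple of $V_1$ or of a later version. Those versions list at most $\gamma(B+1)$ tombs in total. Hence the number of versions is at most $1+B+A+\gamma(B+1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-help}]
Every round has $L$ steps. So, as long as the list is not exhausted, the schedule alone determines when each round starts and ends. Condition on the execution before a block starts. This determines the start of the block and the thread $q$ of $o_j$. Let $R$ be the first $\beta-p$ rounds to end, according to the schedule, among those that start no earlier than the block. The set $R$ is now fixed, and the choices of its rounds in line 6 are independent and uniform.

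If the block ends, then $\beta$ operations were invoked in it, and at most $p$ of them are still pending. So the block contains at least $\beta-p$ whole rounds, and therefore contains all of $R$. The conditional probability that it is not good for $o_j$ is thus at most $(1-1/p)^{\beta-p}\le e^{-4}$.

Whether a block is good is decided before the next block starts. So any given set of more than $y/2$ blocks consists entirely of bad blocks with probability at most $e^{-2y}$. There are at most $2^y$ such sets, and $2^ye^{-2y}\le2^{-y}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-reg}]
Given $h(k_i)$ and $s_i$, the hash values of the other keys are uniform and 4-wise independent, and the other $s_j$ are uniform and independent.

For R1, let $X$ count the distinct keys other than $k_i$ in the given range that hash to $b$. It is a sum of 4-wise independent indicators with mean $\mu\le2u$. Hence $\mathbb{E}(X-\mu)^4\le\mu+3\mu^2\le14u^2$, and $\Pr[X>3u]\le14/u^2$. The same bound holds for the sweeps. The operation $o_i$ adds at most $1\le u$ to either count.

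For R2, the count is binomial with mean $u$, so it is below $u/2$ with probability at most $e^{-u/8}$.

The expected number of operations named in R3 is at most $2um\cdot2/m=4u$. Condition on $h$ and the $s_j$, apply Lemma~\ref{l-help} to each of these operations and to $o_i$, and take expectations. This shows that R3 or R4 fails with probability at most $(4u+1)2^{-Cu}$.

So $u$ is irregular with probability $O(u^{-2})$. Summing over the powers of two from $u$ upwards gives the tail bound.
\end{proof}

The next two proofs use the following calculation. If $A,B\le16u$, then the bound of Lemma~\ref{l-ver} is at most
\begin{equation}\label{e-count}
16u+513\cdot17u=8737u<Cu/2 .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l-drain}]
We use downward induction on $u$. The statement is empty when $i-2um\le1$. Assume that it holds for $2u$, and let $I$ be the interval from $\tau(2u)$ to $\tau(u)$.

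Each request of branch $b$ that is active in $I$ either has the key $k_i$, or belongs to an operation $o_j$ with $i-4um\le j\le i$. By R1 for $4u$, these requests involve at most $16u$ distinct keys and $16u$ sweeps. Note that R1 counts $k_i$ if it hashes to $b$. By \eqref{e-count}, fewer than $Cu/2$ versions are installed in branch $b$ during $I$.

Let $r$ be a request of $o_j$ as in the statement. If $j<i-4um$, then $r$ is resolved by the induction hypothesis. Otherwise, by R3, at least $Cu/2$ blocks of $I$ are good for $o_j$. One of them contains no installation in branch $b$. In that block, a call of \code{help} reads the announcement of the thread of $o_j$. Either $o_j$ has already ended, or the helper runs \code{attempt(r)} within the block. In the latter case $r$ is resolved by Lemma~\ref{l-prog}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-steps}]
Let $r$ be one of the two requests of $o_i$, let $b$ be its branch, and put $u=Y(i,b)$ and $I=[t_i,t_{i+um})$. By Lemma~\ref{l-drain}, each request of branch $b$ that is active in $I$ has the key $k_i$ or belongs to an operation $o_j$ with $|j-i|\le2um$. By R1 for $2u$ and \eqref{e-count}, fewer than $Cu/2$ versions are installed in branch $b$ during $I$.

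If $I$ ends, then by R4 it contains a good block without an installation, so $r$ is resolved in $I$. Whether or not $I$ ends, all failed attempts on $r$ therefore lie in $I$. These attempts are disjoint in time, and each contains an installation. So there are fewer than $Cu/2$ of them. It follows that $o_i$ takes at most
\[
1+\tfrac{C}{2}\bigl(Y(i,h(k_i))+Y(i,s_i)\bigr)
\]
rounds. Lemma~\ref{l-reg} applies to both terms, because it is conditioned on $h(k_i)$ and $s_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-space}]
Fix a time $t\in[t_i,t_{i+1})$ and a branch $b$ with $\ell$ keys present at time $t$. The \emph{size} of the branch is the number of keys in the directory of its current version.

Let $u\ge\max(Y(i,b),\ell)$ be a power of two, and let $J=[\tau(4u),t]$. Call a key of the branch \emph{warm} if it is present at time $t$, or has a request active in $J$, or is given an inode by the first version installed in $J$. By Lemma~\ref{l-drain} for $4u$ and R1 for $8u$, at most $32u$ keys have an active request. So there are at most $\ell+32u+1\le34u$ warm keys.

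By Lemma~\ref{l-res}, only warm keys are given inodes during $J$. By the same lemma, no CAS in line 17 or 19 succeeds for any other key during $J$. A key that is not warm is absent at time $t$, so it is absent throughout $J$.

We claim that the size at time $\tau(u)$ is at most $34u$, and use downward induction on $u$. If $i-4um<1$, then all operations invoked so far lie in the range of R1 for $4u$, so the size is at most $16u$. Otherwise the size at time $\tau(4u)$ is at most $136u$ by induction. Only warm keys are added, so the size stays at most $170u$ throughout $J$.

By R2 for $2u$, at least $u$ operations $o_j$ with $i-4um\le j<i-2um$ sweep $b$. By Lemma~\ref{l-drain}, their versions are installed between $\tau(4u)$ and $\tau(u)$. Disregard the first version installed in $J$. At least $u-1$ of these sweep versions remain, and all remaining versions are computed entirely within $J$.

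Each sweep visits $\gamma$ keys from the front of the queue, or the whole queue if it is shorter. So a key in the queue is visited within $\lceil170u/\gamma\rceil$ sweeps. Since $u\ge16$, we have $2\lceil170u/\gamma\rceil\le u-1$. Thus every key that is in the directory at time $\tau(4u)$ is visited twice by time $\tau(u)$, unless it is deleted first.

Consider such a key that is not warm. The first visit either deletes it, or finds a taken snode and lists a tomb. No insert changes its inode, so the tomb is in place once that version is complete. The second visit then deletes the key, and it is not added again during $J$. Hence only warm keys remain at time $\tau(u)$, which proves the claim.

Take the least admissible $u$. After $\tau(u)$ only warm keys are added, so the size at time $t$ is at most $68u=O(\ell+Y(i,b))$.

It remains to count words. Each branch has one current version with $O(T)$ triples. Through these triples and the simulated memory one reaches only the directory of that version and the one before it, whose sizes differ by at most $\gamma$. From an inode, snode, tomb or request one reaches $O(1)$ words, because the position of an snode's taker refers only to that same snode and its inode. The space is therefore
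\[
O\Bigl(n+mT+\sum_bY(i,b)\Bigr).
\]
Since $m=O(p)$, Lemma~\ref{l-reg} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-const}]
We use the dynamic fusion trees of P\u{a}tra\c{s}cu and Thorup \cite{pt}. They deterministically maintain $d$ keys of $w$ bits in linear space, with $O(1+\log d/\log w)$ time per operation.

Let $\D$ be an array of $N$ such trees, called bins, where $N\le2^w$ is a power of two. Key $k$ is stored with its inode in bin $g(k)\bmod N$. We keep $d\le N=O(1+d)$ by standard incremental global rebuilding \cite{overmars}. That is, at most two arrays are in use at a time, a search consults both, and each update initializes or moves $O(1)$ items, using a linked list of the keys.

For every $g$, this dictionary is correct, occupies $O(1+d)$ words, and takes $O(w)$ time per call. Theorems~\ref{t-lin} and~\ref{t-wf} do not use the padding, so they give linearizability and the worst-case bound. Moreover, there is a constant $T$ such that a call makes at most $T$ accesses whenever no bin holds more than $16w$ keys. We pad to this $T$, and let a longer call overrun its round.

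Compare the real execution with an \emph{ideal} one that has the same list, scheduler and random choices, but in which each \code{dir} is an abstract map whose calls take exactly $T$ accesses. The ideal execution does not depend on $g$. The proofs of Theorems~\ref{t-steps} and~\ref{t-space} bound its steps and its directory sizes. Because of the padding, the two executions agree outside the internals of $\D$ until some bin exceeds $16w$ keys.

The ideal execution makes $O(2^wp)=O(2^{2w})$ calls, by Theorem~\ref{t-wf}. Fix the set of keys stored during one call, a power of two $N$ that is at least its size, and a bin. The bin receives at least $16w$ of these keys with probability at most
\[
\binom{N}{16w}N^{-16w}\le\frac1{(16w)!}\le2^{-16w}.
\]
A union bound over the calls, the at most $w+1$ values of $N$, and the bins shows that the executions ever differ with probability $O(2^{-12w})$. If they do differ, an operation still takes $O(pw)$ steps, and the space is still $O(2^w+mw)$. This event therefore adds $O(1)$ to the expected number of steps and $O(m)$ to $\mathbb{E}\,Z_i$.
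\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-adaptive}]
Let task $q$ be the call \code{help(q)}. An additional shared reference points to the current \emph{instance} of the task allocation algorithm. An instance consists of a serial number and a new block of registers. Registers are written with boxes, and one that holds no box counts as having its initial value. So an instance can be created in $O(1)$ steps.

In place of line 6, a thread reads the reference, and restarts its local program if the serial number has changed. It then takes one step of that program, or performs one whole task. If its program has terminated, it instead tries once to replace the instance by a new one, using CAS. A round still takes $O(T)$ steps, and the current instance occupies $O(W)$ words. The proofs in Appendix A do not depend on which thread is helped.

Let $\beta$ be the least power of two with $\beta\ge4(W+p)$. A block that ends contains at least $\beta-p$ whole rounds. At most $W+1$ rounds fit into the period during which one instance is current, and at most $p$ rounds are in progress at any replacement. Since $\beta-p>2(W+1)+p$, the block contains at least two replacements.

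So some instance is both installed and replaced within the block. It is replaced only after a thread has terminated in it, and hence only after all of its tasks have been performed. The block thus contains an entire call \code{help(q)} for every $q$.

Every block is therefore good for every operation invoked by its start, so R3 and R4 hold in every execution. Conditions R1 and R2 depend only on the list, on $h$ and on the $s_j$. Hence Lemma~\ref{l-reg} holds for adaptive schedules. Obliviousness was used nowhere else, except that the ideal execution in the proof of Theorem~\ref{t-const} must be independent of $g$. This holds by our assumption on what the scheduler observes. All the bounds follow with $m=O(W)$.
\end{proof}

\end{document}
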